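\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\ff}{\mathbb F}
\newcommand{\NN}{\mathcal N}
\newcommand{\wh}{\widehat}
\newcommand{\wi}{\widetilde}
\newcommand{\Lh}{\widehat\Lambda}
\newcommand{\Ld}{\vec\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\qt}{\hfill$\triangle$}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{On the directed Novikov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a transverse gradient of a Morse form on a closed manifold $M$. A.~Pajitnov proved that the Novikov complex of $v$ is defined over the conical completion $\Lh_\Gamma$ of the group ring, and computes the corresponding homology of $M$, for some narrow cone $\Gamma$ around the class of the form.

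We extend this theorem to the entire open cone $L(v)$ of Lyapunov classes of $v$, and we replace the conical completion by a smaller ring, the directed completion. For each finite $\Gamma\subset L(v)$ we obtain a simple equivalence over $\Lh_\Gamma$. In dimensions $\ge 6$, under the usual stability hypothesis, we prove the converse: the simple homotopy type over $\Lh_\Gamma$ determines the possible numbers of zeros, of indices $2,\dots,\dim M-2$, of a gradient common to all classes of a prescribed family $\Gamma$.

Two examples show that each refinement yields new inequalities. In Appendix 1 a cone requires more zeros than any of its classes. In Appendix 2 all classes of an open half-plane are non-singular and the conical homology vanishes, but the directed homology does not, so that these classes have no common non-singular gradient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

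The Novikov complex \cite{No} of a Morse form $\omega$ is generated by the zeros of $\omega$, and its differential counts the flow lines of a gradient $v$ in a covering $\wh M$. Its base ring is a completion $\Lh_\xi$ of the group ring, where $\xi=[\omega]$. Its homotopy type was determined by A.~Pajitnov \cite{P1}, F.~Latour \cite{La} and M.~Po\'zniak \cite{Po}. In dimensions $\ge6$ the resulting bounds for the number of zeros are sharp, under a hypothesis on the fundamental group. This is due, in increasing generality, to M.~Farber \cite{Fa}, Pajitnov \cite{P2} and D.~Sch\"utz \cite{S2}, and to Latour for forms without zeros.

A vector field is a gradient of many forms at once. Their classes make up an open convex cone $L(v)$, see D.~Burghelea and S.~Haller \cite{BH}. This restricts the incidence coefficients. For abelian coverings a ring of conical series was used by F.~R.~Harvey and G.~Minervini \cite{HM}. The main theorem of Pajitnov's paper \cite[Theorem 5.1]{P3} provides a family $\Gamma$ of integral classes, in directions close to $\xi$, such that the Novikov complex is defined over $\Lh_\Gamma=\bigcap_{\eta\in\Gamma}\Lh_\eta$ and is equivalent there to the chain complex of $\wh M$. A.~Pellegrini \cite{Pe} generalized the abelian case of this theorem, working with polytopes of classes.

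It is natural to ask how far the cone can be enlarged, whether the conical ring retains all the information, and whether the resulting inequalities are sharp.

\subsection{Overview of the paper}

Our main theorem (Theorem \ref{t:main}) holds for any regular covering and for the whole cone $L(v)$. Its base ring is the \emph{directed completion} $\Ld_{L(v)}$, which is contained in $\Lh_\Gamma$ for every $\Gamma\subset L(v)$. Besides the values of the cohomology classes, it takes into account the word metric of the group. For finite $\Gamma$ the theorem also gives a simple equivalence over $\Lh_\Gamma$.

Theorem \ref{t:conv} is the converse for an arbitrarily wide finite family $\Gamma$. In dimensions $\ge6$ it shows that the simple homotopy type over $\Lh_\Gamma$ is the only obstruction to finding a common gradient with given numbers of zeros.

Theorem \ref{t:ex} separates the invariants. The conical homology of a finite family gives stronger inequalities than the Novikov complexes of all the classes in its convex hull. The directed homology of an open cone gives stronger inequalities than its conical homology. In particular Theorem \ref{t:conv} fails for open cones. We do not know whether a converse holds for them with the directed ring.

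The algebra is developed in Sections \ref{s:compl} and \ref{s:wh}. The theorems are stated in Section \ref{s:state} and proved in Sections \ref{s:main}, \ref{s:conv} and the appendices.

\subsection{Remarks on terminology}

Throughout, $M$ is a closed connected smooth $n$-manifold, $\wh M\to M$ is a connected regular covering whose group $G$ acts on the right, and $\Lambda=\zz G$. The universal covering is $\wi M$. We regard $\Hom(G,\rr)$ as a subspace of $H^1(M;\rr)$. Modules are right modules, matrices act on columns, and chain complexes are bounded and finitely generated. The based simplicial complex of $\wh M$ is denoted by $C_*(\wh M)$. It is equivalent to the singular complex and simply equivalent to every handle complex.

A \emph{gradient} of a Morse form $\omega$ is a vector field $v$ dual to $\omega$ in some Riemannian metric. It is enough that this hold near the zeros and that $\omega(v)>0$ elsewhere, so Milnor's gradient-like fields are included. A gradient is \emph{transverse} if the stable and unstable manifolds of its zeros meet transversely. Flow lines are followed downwards, along $-v$. The sign $\triangle$ closes a definition.

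\section{Conical and directed completions}\label{s:compl}

\subsection{Completions of group rings}

For $\xi\in\Hom(G,\rr)$ the Novikov ring $\Lh_\xi$ consists of the series $\sum n_gg$ whose support meets each set $\{\xi\ge c\}$ in a finite set. For a non-empty set $U\subset\Hom(G,\rr)$ put $\Lh_U=\bigcap_{\xi\in U}\Lh_\xi$.

\begin{defi}
A subset of $G$ is \emph{$U$-directed} if its elements can be represented by words in a finite alphabet $S\subset G$ in such a way that the following holds. For every $\xi\in U$ there are $\e>0$ and $c$ such that every subword $u$ of each of these words satisfies
\[
\xi(u)\le c-\e\cdot\operatorname{length}(u).
\]
The \emph{directed completion} $\Ld_U$ is the set of all series with $U$-directed support. \qt
\end{defi}

Finite sets are directed, and so are the union and the product of two directed sets. A directed set has only finitely many elements in $\{\xi\ge c\}$ for $\xi\in U$. Hence $\Ld_U$ is a ring, and $\Lambda\subset\Ld_U\subset\Lh_U$.

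Let $\Gamma=\{\xi_1,\dots,\xi_m\}$ be finite. Put $h(g)=h_\Gamma(g)=\max_i\xi_i(g)$. For a matrix $A$ over $\Lh_\Gamma$ let $h(A)$ be the maximum of $h$ on the supports of its entries. Then $h(AB)\le h(A)+h(B)$. The ring $\Lh_\Gamma=\Lh_{\conv\Gamma}$ is the completion of $\Lambda$ in the norm $e^h$, and every series is the limit of its truncations. An element of $G$, or a matrix, is \emph{$\Gamma$-negative} (or just \emph{negative}) if $h<0$ on it. The matrices $1+S$ of a given size with $S$ negative form a group.

\subsection{A descent lemma}

The next lemma is a relative of the geometric lemma of Bieri and Strebel \cite{BS} and of Blackwell's approachability theorem \cite{Bl}.

\begin{lemm}\label{l:desc}
Suppose that for each $\xi\in\conv\Gamma$ a set $F_\xi\subset\{g\mid\xi(g)<0\}$ is given, and that $h\le-1$ on all but finitely many of its elements. Then there are $\delta>0$ and a function $\psi:G\to\rr$ with $h\le\psi\le h+\mathrm{const}$ having the following property. For every $g\in G$ there is $\xi\in\conv\Gamma$ such that $\psi(sg)\le\psi(g)-\delta$ for all $s\in F_\xi$.
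\end{lemm}

\begin{proof}
By compactness we can select $\e>0$ and finitely many of the sets $F_\xi$ so that each $\eta\in\conv\Gamma$ is $\le-\e$ on one of them. Put $\psi=\beta^{-1}\log\sum_ie^{\beta\xi_i}$, where $\beta>0$ is small. Given $g$, let $p_i=e^{\beta(\xi_i(g)-\psi(g))}$. Then $\sum p_i=1$, so $\sum p_i\xi_i\le-\e$ on one of the selected sets. For $s$ in this set,
\[
e^{\beta(\psi(sg)-\psi(g))}=\sum_ip_ie^{\beta\xi_i(s)}.
\]
If $h(s)\le-1$, this is at most $e^{-\beta}$. For the finitely many other $s$ it is at most $1-\beta\e+O(\beta^2)$, uniformly in $g$.
\end{proof}

\begin{prop}\label{p:acyc}
Let $U$ be the convex hull of a finite set, or an open convex set. A free complex over $\Lh_U$ which becomes acyclic over $\Lh_\xi$ for every $\xi\in U$ is contractible.
\end{prop}

\begin{proof}
The lowest non-zero homology module of a free complex is finitely presented and commutes with extension of scalars. So it suffices to show that a matrix $\partial$ over $\Lh_U$ which is right invertible over every $\Lh_\xi$ is right invertible over $\Lh_U$.

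Let $U=\conv\Gamma$. Truncating a right inverse, we get $B_\xi$ over $\Lambda$ such that $S_\xi=1-\partial B_\xi$ is $\xi$-negative. Apply Lemma \ref{l:desc} to the supports of the $S_\xi$. For a basis vector $e$ we have $eg\equiv S_\xi(e)g$ modulo the image of $\partial$. A vector has finitely many terms $eg$ with $\psi(g)\ge0$. Replace each of them by $S_\xi(e)g$, with $\xi$ supplied by the lemma. The maximum of $\psi$ on the support then drops by at least $\delta$ or becomes negative. After finitely many rounds we find that each basis vector is congruent to a negative vector. So $1-\partial B$ is negative for some $B$, and $\partial B$ is invertible.

An open convex $U$ is an increasing union of sets $\conv\Gamma_l$. Let $B_l$ and $B$ be right inverses over $\Lh_{\Gamma_l}$ and $\Lh_{\Gamma_{l+1}}$. For a truncation $B'$ of $B_l$, the matrix $B_{l+1}=B+(1-B\partial)B'$ is a right inverse over $\Lh_{\Gamma_{l+1}}$. Since $B_{l+1}-B_l=(1-B\partial)(B'-B_l)$, we can arrange that $h_{\Gamma_l}(B_{l+1}-B_l)\le-l$. The resulting sequence converges in each $\Lh_{\Gamma_l}$, and its limit is a right inverse over $\Lh_U$.
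\end{proof}

\section{Whitehead groups of conical completions}\label{s:wh}

For finite $\Gamma$ let $\Wh(G;\Gamma)$ be the quotient of $K_1(\Lh_\Gamma)$ by the classes of the units $\pm g$ and of the matrices $1+S$ with $S$ negative. For $\Gamma=\{\xi\}$ this is Latour's group $\Wh(G;\xi)$. An equivalence of based $\Lh_\Gamma$-complexes is \emph{simple} if its torsion vanishes in $\Wh(G;\Gamma)$.

\begin{theo}\label{t:wh}
The map $\Wh(G;\Gamma)\to\prod_{\xi\in\Gamma}\Wh(G;\xi)$ is injective.
\end{theo}

The proof treats the classes one at a time by Higman's linearization. For the use of this technique with Novikov rings see \cite{PR,S3}. We call a matrix \emph{elementary} if it is a product of transvections and of diagonal matrices with entries $\pm g$.

\begin{lemm}\label{l:elem}
If $A$ is trivial in $\Wh(G;\Gamma)$, then after stabilization $A=(1+S)E$, where $S$ is negative and $E$ is elementary over $\Lambda$.
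\end{lemm}

\begin{proof}
Whitehead's lemma gives such a factorization with $E'$ elementary over $\Lh_\Gamma$. Truncating the factors of $E'$ we get $E$ with $E'E^{-1}-1$ negative.
\end{proof}

\subsection{A projection}\label{su:proj}

Let $\xi:G\to\zz$. We use the Bass--Heller--Swan decomposition \cite[Ch.~XII]{Ba}
\[
K_1(\Lambda[u,u^{-1}])=K_1(\Lambda)\oplus K_0(\Lambda)\oplus N^+\oplus N^-.
\]
The second summand is generated by the matrices $e+(1-e)u$ with $e$ idempotent, and $N^\pm$ consists of the classes of invertible polynomial matrices in $u^{\pm1}$ with constant term $1$. Define an endomorphism $\pi$ of $K_1(\Lambda)$ as follows: substitute $g\mapsto gu^{-\xi(g)}$, project to $N^+$, and put $u=1$.

\begin{lemm}\label{l:proj}
An element $p\in\ker\pi$ which is trivial in $\Wh(G;\xi)$ has the form $[\pm g]$.
\end{lemm}

\begin{proof}
By Lemma \ref{l:elem}, $p=[\pm g]+[1+S]$, where $S$ is $\xi$-negative and $1+S$ is invertible over $\Lambda$. Its inverse has the same form, so $\pi[1+S]=[1+S]$. Since $\pi[\pm g]=0$, we get $[1+S]=\pi p=0$.
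\end{proof}

\subsection{Weights}

Assume that $\xi_1,\dots,\xi_m$ are integral. A \emph{weighted module} is a based free module whose basis elements carry weights $w_a\in\zz^m$. In a matrix between weighted modules, a term $g$ of the $(a,b)$ entry has \emph{$i$-degree} $-\xi_i(g)+w_a^i-w_b^i$. Degrees add under composition. An automorphism $A$ over $\Lh_\Gamma$ of a weighted module is \emph{$j$-reduced} if all terms of $A-1$ have positive $i$-degree for every $i\le j$.

A $j$-reduced $A$ is trivial in $\Wh(G;\{\xi_1,\dots,\xi_j\})$. Indeed, weights cancel on the diagonal, so $A_{11}-1$ is negative for these classes. Clearing the first row and column leaves a smaller matrix with the same condition on degrees.

\begin{prop}\label{p:step}
Let $A$ be $(j-1)$-reduced and trivial in $\Wh(G;\xi_j)$. Then its class in $\Wh(G;\Gamma)$ contains a $j$-reduced automorphism.
\end{prop}

\begin{proof}
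Call a matrix \emph{allowed} if its terms have non-negative $i$-degree for all $i<j$. For $i<j$, taking the part of $i$-degree $0$ is a multiplicative operation $\epsilon_i$ on allowed matrices. These operations commute. Write $\epsilon_I=\prod_{i\in I}\epsilon_i$ for $I\subset\{1,\dots,j-1\}$. The matrix $A$ is allowed, and so is $A^{-1}$, by the geometric series in each $\Lh_{\xi_i}$. We have $\epsilon_IA=1$ for $I\ne\emptyset$. After truncation we may assume that $A$ has entries in $\Lambda$.

\emph{Linearization.} In the rest of the proof, degree means $j$-degree. Shift the $j$-th weights of the target so that all degrees in $A$ are non-negative. Suppose that the top part $A_d$ has degree $d\ge2$. Add to the source and to the target a copy of the source, with $j$-th weights raised by $1$, and pass to
\[
\begin{pmatrix}1&-A_d\\0&1\end{pmatrix}
\begin{pmatrix}A&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
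=\begin{pmatrix}A-A_d&-A_d\\1&1\end{pmatrix}.
\]
The degrees now lie in $[0,d-1]$, and the triangular factors are allowed. Repeating this, we obtain $L=a+b$, with $a$ of degree $0$ and $b$ of degree $1$. Both $L$ and $L^{-1}$ are allowed, and $[\epsilon_IL]=[\epsilon_IA]$ in $K_1(\Lh_\Gamma)$ for all $I$.

\emph{Factorization.} Let $c_d$ be the part of $L^{-1}$ of degree $d$. It is an allowed matrix over $\Lambda$, and it vanishes for $d\ll0$. We have
\[
ac_d+bc_{d-1}=\delta_{d0},\qquad c_da+c_{d-1}b=\delta_{d0}.
\]
For $k\ge0>l$ these relations give $c_kac_l=c_{k+1}ac_{l-1}=\dots=0$. In the same way $c_lac_k=0$, and then $c_kbc_l=c_lbc_k=0$. Put
\[
e=c_0a=1-c_{-1}b,\qquad\mu=c_0b,\qquad\nu=c_{-1}a,\qquad c=c_0+c_{-1}.
\]
It follows that $e^2=e$, $ec=c_0$ and $c^{-1}=ae+b(1-e)$, and that $cL=1+\mu+\nu=(1+\nu)(1+\mu)$. Also $\nu c_l=-c_{l-1}$ for $l<0$, so $\nu$ is nilpotent. Therefore
\[
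L=PW,\qquad P=c^{-1}(1+\nu),\qquad W=1+\mu.
\]
Here $P$ is invertible over $\Lambda$, and $P^{\pm1}$, $W^{\pm1}$ are allowed.

Let $\pi$ be the projection associated with $\xi_j$. Up to diagonal matrices of powers of $u$, the substitution of Subsection \ref{su:proj} turns $P$ into $c^{-1}(e+(1-e)u)(1+\nu u^{-1})$. Hence $\pi[P]=0$. Applying $\epsilon_I$ to each factor shows likewise that $\pi[\epsilon_IP]=0$.

\emph{Normalization.} Put $W_0=W$ and $W_i=W_{i-1}(\epsilon_iW_{i-1})^{-1}$ for $0<i<j$. Each $W_i$ is allowed, satisfies $\epsilon_lW_i=1$ for $l\le i$, and equals $1$ modulo terms of positive $j$-degree. So $W_{j-1}$ is $j$-reduced. In $K_1(\Lh_\Gamma)$ we have
\[
[W_{j-1}]=\sum_I(-1)^{|I|}[\epsilon_IW]=[A]-p,\qquad p=\sum_I(-1)^{|I|}[\epsilon_IP]\in\ker\pi.
\]
Both $A$ and $W_{j-1}$ are trivial in $\Wh(G;\xi_j)$, so $p=[\pm g]$ by Lemma \ref{l:proj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wh}]
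If $\Gamma$ is integral, apply Proposition \ref{p:step} for $j=1,\dots,m$.

In general, represent an element of the kernel by a matrix $A$ over $\Lambda$. There is $B$ over $\Lambda$ with $AB-1$ and $BA-1$ negative. After stabilization there is, for each $\xi\in\Gamma$, an elementary $E_\xi$ over $\Lambda$ such that $AE_\xi^{-1}-1$ is $\xi$-negative. These conditions are finitely many strict inequalities. So they persist when each $\xi$ is replaced by the vertices of a small rational simplex containing it. Rescaling these vertices gives an integral family $\Gamma'$. Then $A$ is trivial in $\Wh(G;\Gamma')$, and this group maps to $\Wh(G;\Gamma)$.
\end{proof}

\section{Directed refinement of the Novikov complex: statement of the results}\label{s:state}

For a gradient $v$, let $L(v)\subset\Hom(G,\rr)$ be the set of classes containing a Morse form with gradient $v$. It is a convex cone, since metrics can be added. It is open, since one can add small closed forms vanishing near the zeros.

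\begin{theo}\label{t:main}
Let $v$ be a transverse gradient of a Morse form which is exact on $\wh M$.
\begin{enumerate}
\item All incidence coefficients of $v$ lie in $\Ld_{L(v)}$. The resulting complex $\NN_*(v)$, freely generated over $\Ld_{L(v)}$ by the zeros of $v$, is chain equivalent to $C_*(\wh M)\otimes_\Lambda\Ld_{L(v)}$.
\item For every non-empty finite $\Gamma\subset L(v)$ the complexes $\NN_*(v)\otimes\Lh_\Gamma$ and $C_*(\wh M)\otimes_\Lambda\Lh_\Gamma$ are simply equivalent.
\end{enumerate}
\end{theo}

Being open, $L(v)$ contains a regular family in the sense of \cite{P3}, by Theorem 3.2 of that paper. So \cite[Theorem 5.1]{P3} follows by extension of scalars.

For the remaining statements let $G=\pi_1(M)$.

\begin{defi}
A non-zero class $\xi$ is \emph{stable} if the following holds for $\eta=\xi$ and for $\eta=-\xi$. Let $X$ be a finite complex with fundamental group $G$, and let $F:\wi X\to\rr$ be continuous with $F(xg)=F(x)+\eta(g)$. Then for every $c$ there is $c'$ such that each map $S^i\to\{F\le c'\}$, $i=0,1$, extends to a map $D^{i+1}\to\{F\le c\}$. \qt
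\end{defi}

This condition does not depend on $X$ or $F$. It says that $\pm\xi\in\Sigma^2(G)$, and it is the hypothesis used for a single class in \cite{La,S2}.

\begin{theo}\label{t:conv}
Let $n\ge6$, and let $\Gamma$ be a finite family such that all classes in $\conv\Gamma$ are stable. Let $m_r\ge0$ be integers, equal to zero unless $2\le r\le n-2$. The following are equivalent.
\begin{enumerate}
\item There is a gradient $v$ with $\Gamma\subset L(v)$ which has $m_r$ zeros of index $r$ for each $r$.
\item The complex $C_*(\wi M)\otimes_\Lambda\Lh_\Gamma$ is simply equivalent to a based free complex with ranks $m_r$.
\end{enumerate}
\end{theo}

\begin{theo}\label{t:ex}
\begin{enumerate}
\item There are a closed $8$-manifold $M$ with fundamental group $\zz^2$ and a basis $\Gamma$ of $H^1(M;\zz)$ with the following properties. Every non-zero class contains a Morse form with just four zeros, of indices $2,3,5,6$. Every gradient $v$ with $\Gamma\subset L(v)$ has at least two zeros of index $2$.
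\item There are a closed manifold $M$ with $H^1(M;\rr)=\rr^2$ and an open half-plane $U$ with the following properties. We have $H_*(M;\Lh_U)=0$, and each compact subset of $U$ lies in $L(v)$ for some gradient $v$ without zeros. But $H_*(M;\Ld_U)\ne0$, so every gradient $v$ with $U\subset L(v)$ has a zero.
\end{enumerate}
\end{theo}

In part (2) every integral class of $U$ is represented by a fibration over the circle, yet no smooth flow has cross-sections in all these classes. For a fibered cone of a hyperbolic $3$-manifold such a flow always exists, by a theorem of D.~Fried \cite{Fr}.

\section{Proof of the main theorem}\label{s:main}

We use two known facts about a transverse gradient $v$ of a Morse form of class $\xi$.

\smallskip
(F1) \cite{P1,La}. Two zeros of adjacent indices in the covering are joined by finitely many flow lines. The signed counts define a chain complex over $\Lh_\xi$. For an exact form this is the Morse complex, which is equivalent to $C_*(\wh M)$.

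\smallskip
(F2) \cite[Theorem 1.1]{S1}. Let $G=\pi_1(M)$. There is a smooth triangulation transverse to the unstable manifolds of $v$. The intersection numbers of its simplices with these manifolds define a chain equivalence $\varphi$ from $C_*(\wi M)\otimes\Lh_\xi$ to the Novikov complex, and the torsion of $\varphi$ vanishes in $\Wh(G;\xi)$.

\subsection{Supports of the incidence coefficients}

Choose a lift $\wh a$ of each zero $a$.

\begin{lemm}\label{l:supp}
For any gradient $v$, the set of all $g\in G$ such that a flow line descends from some $\wh a$ to some $\wh bg$ is $L(v)$-directed.
\end{lemm}

\begin{proof}
Fix a metric, and two small concentric balls around each zero. The zeros are hyperbolic, so an orbit segment inside one of the larger balls has length at most some $\ell$. A segment of length $\ell+1$ therefore contains an arc of definite length outside the smaller balls. Let $\omega$ be any Morse form with gradient $v$. Outside the smaller balls $\omega(v)/|v|$ has a positive lower bound. So there are $\e>0$ and $c$ such that every descending segment $\sigma$ satisfies
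\begin{equation}\label{f:len}
\int_\sigma\omega\le c-\e\cdot\operatorname{length}(\sigma).
\end{equation}

Choose a compact set $D\subset\wh M$ which contains the points $\wh a$ and projects onto $M$. Cut a flow line from $\wh a$ to $\wh bg$ into $N$ arcs of length $1$, the last one possibly shorter. Choose $g_0=1,g_1,\dots,g_N=g$ so that the $j$-th division point lies in $Dg_j$. The letters $s_j=g_jg_{j-1}^{-1}$ belong to a fixed finite set, and $g=s_N\cdots s_1$. This word does not depend on $\omega$. The value of $[\omega]$ on a subword differs by a bounded amount from the integral of $\omega$ over the corresponding segment. Now apply \eqref{f:len}.
\end{proof}

Together with (F1), this defines the complex $\NN_*(v)$.

\subsection{Continuation for all classes at once}

By Theorem \ref{t:ex}(2), the analogue of Proposition \ref{p:acyc} for directed completions is false. So we construct the equivalence, its inverse and the homotopies geometrically. We use Floer's continuation method, as in \cite{La,Po}, and observe that one set of data serves every class of $L(v)$.

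Let $u$ be a transverse gradient of a Morse function $f$ on $M$. Then $L(u)=\Hom(G,\rr)$, as one sees from the forms $\eta+N\,df$ with $\eta$ vanishing near the zeros. On the torus $T=(\rr/2\zz)^d$, $d=1,2$, let $b$ be the gradient of $\beta(s)=\sum\cos\pi s_i$. Its zeros are the integer points. An \emph{interpolation} is a vector field $w(x,s)=(v_s(x),b(s))$ on $M\times T$ such that, near each zero $c$ of $b$, the field $v_s$ is independent of $s$ and equal to $u$ or to $v$.

Let $\eta$ be a closed form on $M$ with class in $L(v)$. Choose functions $\phi_c$ on $M$ such that $v_c$ is a gradient of $\eta+d\phi_c$, and a function $\phi$ on $M\times T$ equal to $\phi_c$ for $s$ near $c$. For large $N$ the field $w$ is a gradient of
\[
\eta+d\phi+N\,d\beta.
\]
Indeed, near the fibres $M\times\{c\}$ it is a product of gradients, and elsewhere the last term dominates. Thus $L(w)$ contains the pull-back of the whole of $L(v)$. Apply Lemma \ref{l:supp} to the covering $\wh M\times\rr^d$ and project the words to $G$. We find that for transverse $w$, any matrix counting flow lines between the fibres over two given points of $\zz^d$ has entries in $\Ld_{L(v)}$.

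Generic interpolations are transverse, by the usual Kupka--Smale argument. For $d=1$ choose one with $(v_0,v_1)=(v,u)$ and one with $(v_0,v_1)=(u,v)$. Count their flow lines over $[0,1]$. By the identity $\partial^2=0$ of (F1), with the usual signs, we obtain chain maps over $\Ld_{L(v)}$
\[
\alpha:\NN_*(v)\to\NN_*(u),\qquad\alpha':\NN_*(u)\to\NN_*(v).
\]
Here the scalars of the Morse complex $\NN_*(u)$ have been extended from $\Lambda$. A constant interpolation is transverse and gives the identity map.

For $d=2$ put $u$ at the point $(1,0)$ and $v$ at the other three zeros. Use the two chosen interpolations on the coordinate circles through $(1,0)$, and constant ones on the other two invariant circles. Extend generically to $T$. The component of $\partial^2=0$ from $(0,0)$ to $(1,1)\in\rr^2$ says that the flow lines over the open unit square define a homotopy between $\alpha'\alpha$ and the identity. This homotopy has entries in $\Ld_{L(v)}$. Exchanging $u$ and $v$ gives a homotopy between $\alpha\alpha'$ and the identity. Part (1) of Theorem \ref{t:main} follows.

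\subsection{The torsion}

By extension of scalars it suffices to prove part (2) for the universal covering. The matrices of the map $\varphi$ in (F2) depend on $v$ and on the triangulation, but not on the form. Hence $\varphi$ is defined over $\Lh_\Gamma$, and it is a simple equivalence over $\Lh_\xi$ for each $\xi\in\conv\Gamma\subset L(v)$. Its mapping cone is contractible by Proposition \ref{p:acyc}, and its torsion vanishes by Theorem \ref{t:wh}. \qed

\section{Proof of the converse theorem}\label{s:conv}

A small perturbation away from the zeros makes a gradient transverse and keeps the finite set $\Gamma$ inside $L(v)$. So the implication (1)$\Rightarrow$(2) of Theorem \ref{t:conv} follows from Theorem \ref{t:main}.

For a single class, the opposite implication is proved in \cite{La,S2} by working in the level sets of the form. A family of classes has no common level sets. We therefore perform all handle moves on a real-valued function, and cancel the superfluous critical points together at the end.

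\subsection{Simultaneous cancellation}

Let $f$ be a Morse function on $M$ with a gradient-like field $w$. A \emph{slab} is a set $f^{-1}[a,b]$ with $a,b$ regular values. The next notion is a smooth analogue of R.~Forman's matchings \cite{Fo}.

\begin{defi}
Suppose that the critical points in a slab are points $q_\alpha$ of index $r$ on one level and equally many points $p_\alpha$ of index $r+1$ on a higher level, with transverse stable and unstable manifolds. The slab is \emph{$\Gamma$-matched} if there are lifts to $\wi M$ with the following properties. Exactly one flow line $\gamma_\alpha$ joins $\wi p_\alpha$ to $\wi q_\alpha$. For every other flow line from $\wi p_\alpha$ to a point $\wi q_\beta g$, the element $g$ is negative. \qt
\end{defi}

A slab is $\Gamma$-matched for $f$ if and only if it is $(-\Gamma)$-matched for $-f$. Up to signs its boundary matrix is $1+S$ with $S$ negative. So its handle complex is acyclic over $\Lh_\Gamma$, with zero torsion.

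\begin{prop}\label{p:cancel}
Given disjoint $\Gamma$-matched slabs, there is a gradient $v$ with $\Gamma\subset L(v)$ whose zeros are the critical points of $f$ outside these slabs, with the same indices.
\end{prop}

\begin{proof}
\emph{The vector field.} Consider one slab $W$. We use Milnor's local normal form \cite[\S5, Hypothesis 5.5 and Theorem 5.6]{Mi}. After a change of $w$ near the $\gamma_\alpha$ which creates no new connecting lines in $W$, the closure of each $\gamma_\alpha$ is the segment $[0,1]\times0\times0$ in a chart where
\[
w(s,y,z)=(a(s),-y,z).
\]
Here $a>0$ on $(0,1)$ and $a<0$ outside $[0,1]$. Choose compact boxes $B_\alpha\subset\wi M$ around these segments, embedded disjointly in the interior of $W$ by the projection.

Choose $\e>0$ with $h(g)\le-\e$ for the finitely many other connecting lines. We claim that sufficiently small compact neighbourhoods $U_\alpha\subset\operatorname{Int}B_\alpha$ of the segments have the following property.

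\smallskip
$(*)$ If a $w$-segment descends from $U_\alpha$ to $U_\beta g$, then either $h(g)\le-\e$, or $(\beta,g)=(\alpha,1)$ and the segment lies in $B_\alpha$.

\smallskip\noindent
Suppose not, and let the $U_\alpha$ shrink. Orbits of $w$ have bounded length. So a subsequence of the offending segments has fixed $\alpha,\beta,g$ and converges to a broken flow line. Prolong the limit along $\gamma_\alpha$ and $\gamma_\beta g$ to a broken line from $\wi p_\alpha$ to $\wi q_\beta g$. There is no intermediate critical level, so this line is unbroken. Hence either $h(g)\le-\e$, or the line is $\gamma_\alpha$ and the segments eventually lie in $B_\alpha$. This proves $(*)$.

Replace $w$ by $v=(a(s)-\chi(s,y,z),-y,z)$, where $\chi\ge0$ is supported in $U_\alpha$ and $a-\chi<0$ on the $s$-axis. A complete $v$-orbit in $B_\alpha$ would have $y=z=0$, and there $s$ decreases at a definite rate. So no such orbit exists. By compactness, the $v$-segments contained in $B_\alpha$ have bounded duration. In particular $v$ has no zeros in $W$.

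\emph{The drift.} Lift a descending $v$-segment of duration $T$ lying in $W$. Collect its consecutive visits to the same set $U_\alpha g$ into groups. By $(*)$ it stays in $B_\alpha g$ during a group, so each group has bounded duration. Between the groups $v=w$ and $df(w)$ has a positive lower bound, so the gaps also have bounded duration. The number of groups is thus at least linear in $T$. By $(*)$ again, each $\xi\in\Gamma$ drops by at least $\e$ from the element $g$ of one group to that of the next. Hence, for a closed form $\eta$ of class $\xi$, there are $c>0$ and $c'$ such that
\begin{equation}\label{f:drift}
\int\eta(v)\,dt\ge cT-c'
\end{equation}
along every $v$-segment of duration $T$ in $W$.

\emph{The forms.} Modify $w$ in this way in all the given slabs. Fix $\xi\in\Gamma$, and take $\eta$ vanishing near the remaining critical points. We average as in Schwartzman \cite{Sc}. Let $\theta$ be a smooth function equal to $\eta(v)$ on $W$ and to $1$ outside a slightly larger slab. Let $\Phi_t$ be the flow of $v$. An orbit that leaves $W$ crosses the collar in bounded time and never returns. So by \eqref{f:drift} the function $\phi=\frac1T\int_0^T(T-t)\,\theta\circ\Phi_t\,dt$ satisfies, for large $T$,
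\[
(\eta+d\phi)(v)=\frac1T\int_0^T\theta\circ\Phi_t\,dt>0\quad\text{on }W.
\]
On each complementary slab take $\phi=Nf$ with $N$ large.

Number all these slabs from the bottom up, and enlarge them slightly so that neighbours overlap in regions where $df(v)>0$. Add constants to the corresponding functions $\phi_l$ so that $\phi_{l+1}\ge\phi_l$ on the overlap. Join them there by $\phi_l+\rho(f)(\phi_{l+1}-\phi_l)$, where $\rho$ increases from $0$ to $1$. The term containing $\rho'$ is non-negative on $v$. We obtain a closed form of class $\xi$ which equals $N\,df$ near the zeros of $v$ and is positive on $v$ elsewhere. Thus $\xi\in L(v)$.
\end{proof}

\subsection{Cells of low dimension}

From now on the hypotheses of Theorem \ref{t:conv} are in force. Since $0\notin\conv\Gamma$, there is a negative element $t\in G$. Take a finite generating set containing $t$, and the corresponding wedge of circles $X^1$. Its $G$-covering is the Cayley graph. Once a lift $\wi x$ of a cell $x$ is chosen, we say that $\wi xg$ has \emph{position} $g$.

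\begin{lemm}\label{l:low}
\begin{enumerate}
\item For each generator $x\ne t$, the ends of $\wi x$ are joined by a path $\sigma_x$ made of $t$-edges and of edges at negative positions.
\item Let $X_0$ be obtained from $X^1$ by attaching $2$-cells along the loops $\wi x\sigma_x^{-1}$. Let $X\supset X_0$ be a finite $2$-complex with $1$-skeleton $X^1$ and fundamental group $G$. Then the subcomplex $Y\subset\wi X$ formed by the preimage of $X_0$ and the $2$-cells at negative positions is simply connected.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Call $g$ good if the ends of every edge at position $g$ are joined by a path of the required kind. Negative elements are good. Let $\xi\in\conv\Gamma$. From both ends of $\wi x$ we can descend along $t$-edges to arbitrarily low values of $\xi$, and by stability we can join the two paths there. So there is a finite set $F_\xi\subset\{\xi<0\}$ such that the ends of each $\wi x$ are joined by $t$-edges and edges with positions in $F_\xi$. Thus $g$ is good whenever all elements of $F_\xi g$ are good. By Lemma \ref{l:desc} and induction on $l$, every $g$ with $\psi(g)<l\delta$ is good.

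(2) Now call $g$ good if the boundary of every $2$-cell at position $g$ is contractible in $Y$. Again negative elements are good.

In an edge loop, replace each edge $\wi xg$ with $x\ne t$ by $\sigma_xg$. This is a homotopy in the preimage of $X_0$. Repeating it, we make $h$ arbitrarily low on the positions of all edges other than $t$-edges. After cancelling backtracks, either the loop is constant, or each maximal run of $t$-edges is monotone and has its ends on such edges. So for $\xi\in\conv\Gamma$ the loop can be moved to arbitrarily low values of $\xi$. By stability it then contracts across $2$-cells at $\xi$-negative positions.

Apply this to the boundaries of the $2$-cells at position $1$. We get a finite set $F_\xi\subset\{\xi<0\}$ such that $g$ is good whenever all elements of $F_\xi g$ are. As before, every $g$ is good. Hence $\pi_1(Y)=\pi_1(\wi X)=1$.
\end{proof}

\subsection{Algebraic matchings}

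Put $R=\Lh_\Gamma$. A \emph{trivial complex} is a based complex with two generators, in adjacent degrees within $[2,n-2]$, and with differential $1$.

\begin{lemm}\label{l:alg}
Let $C$ and $D$ be based free complexes over $\Lambda$ and $R$ respectively, both in degrees $2,\dots,n-2$. Suppose that $C\otimes R$ is simply equivalent to $D$. After adding trivial complexes to $C$ and making elementary changes of bases over $\Lambda$, the basis of $C_r$ splits as $P_r\sqcup Z_r\sqcup Q_r$ so that
\begin{enumerate}
\item $|Z_r|=\operatorname{rank}D_r$ and $P_2=Q_{n-2}=\emptyset$;
\item the block of the differential from $P_{r+1}$ to $Q_r$ is $1+S$ with $S$ negative.
\end{enumerate}
\end{lemm}

\begin{proof}
Multiplying the basis of $D_r$ by $t^{Nr}$ with $N$ large, we make the differential of $D$ negative.

For each basis element of $D$ of degree $\ge3$, add to $C$ a trivial complex and send its upper generator to this element. The equivalence $C\otimes R\to D$ becomes surjective; in degree $2$ this follows from surjectivity on $H_2$. Its kernel $T$ is a contractible complex of stably free modules. So $T$ splits off, and it is a sum of complexes $B\xrightarrow{=}B$ with $B$ stably free. After adding more trivial complexes, $T$ is a sum of trivial complexes. We obtain an isomorphism
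\[
\Phi:C\otimes R\to D\oplus T,\qquad\sum(-1)^r[\Phi_r]=0\in\Wh(G;\Gamma).
\]
The matrices $\Phi_r$ are square, since $R$ maps to a commutative Novikov ring.

For $r=2,\dots,n-3$ in turn, stabilize and compose $\Phi$ with an automorphism of $T$ acting by the same matrix in degrees $r$ and $r+1$, so as to make $[\Phi_r]=0$. Then $[\Phi_{n-2}]=0$ too. By Lemma \ref{l:elem}, after further stabilization and elementary changes of bases in $C$, every $\Phi_r-1$ is negative. The differential of $D\oplus T$ has $h\le0$, so it differs from that of $C$ by a negative matrix. Let $P_*$ and $Q_*$ correspond to the upper and lower generators of $T$, and $Z_*$ to the basis of $D$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:conv}}

Let $D$ be a complex as in (2).

\emph{The extreme handles.} Apply Lemma \ref{l:low} to $\Gamma$ and to $-\Gamma$, obtaining complexes $X_0$ and $X_0'$. Embed their $1$-skeleta disjointly in $M$, representing the chosen generators, and thicken them. In the boundaries choose disjoint circles which cross the belt spheres as prescribed by the attaching words. These circles bound disjoint discs in the complement. Thickening the discs gives disjoint handlebodies $N$ and $N'$.

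The handles of $N$ form two $\Gamma$-matched slabs. The first contains the $0$-handle and the $1$-handle $t$, and the second contains the other $1$-handles and the $2$-handles. Likewise $N'$, turned upside down, consists of two $\Gamma$-matched slabs.

The cobordism $W$ between $\partial N$ and $\partial N'$ has fundamental group $G$. Both boundaries are connected, and their fundamental groups map onto $G$. So $W$ has a handle decomposition with indices in $[2,n-2]$, see \cite{Wa}. Let $C$ be its handle complex. The four matched slabs are acyclic over $R$ with zero torsion, so $C\otimes R$ is simply equivalent to $D$.

The operations of Lemma \ref{l:alg} are realized inside $W$ by births of pairs, handle slides, and changes of lifts and orientations. Slides over arbitrary elements of $G$ are possible, because the level sets are connected, their fundamental groups map onto $G$, and attaching spheres have codimension $\ge2$. We may thus assume that the handles of $W$ are divided as in that lemma.

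\emph{Whitney moves.} For $2\le r\le n-3$ let $V$ be the level between the $r$-handles and the $(r+1)$-handles. Then $\dim V\ge5$ and $\pi_1(V)=G$. Let $S_\alpha\subset\wi V$ be the chosen lifts of the attaching spheres of $P_{r+1}$, and $B_\beta$ those of the belt spheres of $Q_r$. Let $\mathcal B$ be the union of all $B_\beta g$ with $h(g)\ge0$. For these spheres the intersection number $S_\alpha\cdot B_\beta g$ is $\pm1$ if $(\beta,g)=(\alpha,1)$, and is $0$ otherwise. We want each $S_\alpha$ to meet $\mathcal B$ in one point only. For $3\le r\le n-4$ all spheres have codimension $\ge3$, and the ordinary Whitney trick \cite[\S6]{Mi} achieves this.

Let $r=2$. Take the preimage in $\wi M$ of the handles of index $\le2$, and remove the $2$-handles whose belt spheres lie in $\mathcal B$. The remaining handlebody is simply connected by Lemma \ref{l:low}(2). Its spine has dimension $2$, so its boundary is simply connected too. The manifold $\wi V\setminus\mathcal B$ is diffeomorphic to this boundary with the attaching circles of the removed handles deleted. Hence it is simply connected.

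A pair of points of $S_\alpha\cap B_\beta g\subset\mathcal B$ with opposite signs therefore has a Whitney disc whose interior misses $\mathcal B$. In general position this disc embeds in $V$, and its interior misses all the attaching $2$-spheres. The required framing exists as in \cite[\S6]{Mi}, since $\dim B_\beta\ge3$. The Whitney move is supported near the disc. It removes the two points, and any new intersections of $S_\alpha$ with belt spheres lie outside $\mathcal B$. Finitely many moves give the desired position. The case $r=n-3$ is dual, with $N'$ and $-\Gamma$. Moves at one level do not affect the intersections at the other levels.

Finally, arrange the critical levels in the order $\dots<P_r<Z_r<Q_r<P_{r+1}<\cdots$. The slab containing $Q_r\cup P_{r+1}$ is now $\Gamma$-matched. Apply Proposition \ref{p:cancel} to these slabs and to those of $N$ and $N'$. We obtain a gradient $v$ with $\Gamma\subset L(v)$ and with zero set $\bigcup Z_r$. \qed

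\section{Appendix 1. An example: a cone which requires more zeros than its classes}

Both examples use the following construction. Let $Y$ be a finite complex, and let $n\ge2\dim Y+2$. Let $M$ be the boundary of a regular neighbourhood in $\rr^{n+1}$ of a polyhedron simply equivalent to $Y$. The map $M\to Y$ is $(\dim Y+2)$-connected. The involution $g\mapsto g^{-1}$ exchanges $\Lh_\Gamma$ and $\Lh_{-\Gamma}$. So the exact sequence of the pair and simple Poincar\'e--Lefschetz duality give:

\smallskip
(D) Suppose that $C_*(\wi Y)$ is simply equivalent over $\Lh_\Gamma$ to a complex with ranks $a_r$, and over $\Lh_{-\Gamma}$ to one with ranks $b_r$. Then $C_*(\wi M)$ is simply equivalent over $\Lh_\Gamma$ to a complex with ranks $a_r+b_{n-r}$.

\smallskip
In both examples $G=G_1\times\zz^2$, with $G_1$ finitely presented, and all classes factor through $\zz^2$. A complex of the form $X_1\times T^2$ shows that all non-zero classes are stable.

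\begin{proof}[Proof of Theorem \ref{t:ex}(1)]
Let $\Lambda=\zz[x^{\pm1},y^{\pm1}]$, and let $\Gamma$ consist of the classes $x^iy^j\mapsto-i$ and $x^iy^j\mapsto-j$. Put
\[
b=(1-y)+2(1-x),\qquad d=(1-x)(1-y),\qquad Q=\begin{pmatrix}5&b\\0&d\end{pmatrix}.
\]
Let $Y$ be $T^2\vee S^2\vee S^2$ with two $3$-cells attached according to $Q$, and take $n=8$.

For $\xi\ne0$ the torus is acyclic over $\Lh_\xi$, with zero torsion. If $\xi(y)\ne0$, a row operation turns the entry $b$ into $1-y$, a unit which is trivial in $\Wh(G;\xi)$. If $\xi(x)\ne0$, a row operation turns it into $2(1-x)$, and then a column operation turns $5$ into $1$. In both cases $Q$ reduces to a $1\times1$ matrix. By (D) and Theorem \ref{t:conv}, the class $\xi$ contains a Morse form with four zeros, of indices $2,3,5,6$.

Now let $R=\Lh_\Gamma$. The homology of $M$ over $R$ vanishes in degrees $0$ and $1$, and in degree $2$ it is $A=\operatorname{coker}Q$. If $\Gamma\subset L(v)$ and $v$ has $m_2$ zeros of index $2$, then $A$ can be generated by $m_2$ elements, by Theorem \ref{t:main}. So it remains to show that $A$ is not cyclic.

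Suppose that $\alpha e_1+\beta e_2$ generates $A$. The substitutions $x=1$ and $y=1$ map $R$ to $\zz((y))$ and to $\zz((x))$, and both kill $d$. Since $A/e_1R=R/d$, the images of $\beta$ are units. Their lowest coefficients are therefore $\pm1$.

Modulo the ideal $(5,b,d)$ the elements $1-x$ and $1-y$ are nilpotent, hence so is the unit $1-xy$. Thus $(5,b,d)=R$. It follows that the map $A\to R/5$ given by $e_1\mapsto d$, $e_2\mapsto-b$ is onto, and so $w=\alpha d-\beta b$ is a unit of $R/5$.

For each $\xi\in\conv\Gamma$, the part of $w$ on which $\xi$ is maximal is a unit of $\ff_5[x^{\pm1},y^{\pm1}]$. So it is a monomial $cx^iy^j$. This monomial is locally constant in $\xi$, hence constant. Therefore $c$ is the lowest coefficient of both series
\[
w|_{x=1}=-(1-y)\,\beta|_{x=1},\qquad w|_{y=1}=-2(1-x)\,\beta|_{y=1}.
\]
This gives $c=\pm1$ and $c=\pm2$ in $\ff_5$, a contradiction.
\end{proof}

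\section{Appendix 2. An example: directed homology is stronger than conical homology}

Here we prove Theorem \ref{t:ex}(2).

\subsection{A matrix over the lamplighter group}

The decomposition into intervals used below is familiar from spectral computations for this group, see \cite{DS}. Let $H=\zz/2\wr\zz$, with lamp $a$ and shift $t$. Put $e=-(1+a)$ and $e'=tet^{-1}$. For central variables $X,Y$ let
\[
\phi(X,Y)=X\begin{pmatrix}te&Y(1-e')\\1-e&et^{-1}\end{pmatrix}.
\]
Modulo $3$ the element $e$ is idempotent. For $\theta\in\{0,1\}^\zz$, let $\ff_3H$ act on the space with basis $(\delta_i)_{i\in\zz}$ by $t\delta_i=\delta_{i+1}$ and $e\delta_i=\theta_i\delta_i$. Taken together, these representations are faithful.

Join $i$ to $i+1$ when $\theta_i=1$. This divides $\zz$ into intervals. The matrix $\phi$ describes a particle which moves to the right (first coordinate) or to the left (second coordinate), and turns round at the ends of its interval. Every step has weight $X$, and turning at the left end has the additional weight $Y$. Reversing the motion shows that $\phi$ is invertible modulo $3$.

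\begin{lemm}\label{l:lamp}
Let $H\subset G$, and let $X,Y\in G$ commute with each other and with $H$. Suppose that $\xi|H=0$, $\xi(X)\ne0$, and $\xi(X^{2k}Y)\ne0$ for all $k\ge1$. Then $1-\phi(X,Y)$ is invertible over $\Lh_\xi/3$.
\end{lemm}

\begin{proof}
Let $p_k\in\ff_3H$ be the idempotent which selects the sites lying in intervals of exactly $k$ sites. It commutes with $\phi$, and $p_k\phi^{2k}=X^{2k}Yp_k$. Since $1-X^{2k}Y$ is a unit, $1-\phi$ is invertible on the image of $p_k$.

Put $q_N=1-p_1-\dots-p_N$. In an interval of more than $N$ sites, the particle turns at the left end at most once in $N$ steps. So $q_N\phi^{\pm N}=X^{\pm N}(A_0+A_1Y^{\pm1})$ for some matrices $A_0,A_1$ over $\ff_3H$. For large $N$ and the appropriate sign this is $\xi$-negative. Hence $1-\phi$ is also invertible on the image of $q_N$.
\end{proof}

\subsection{The chain complex}

Let $V$ be Thompson's finitely presented infinite simple group of dyadic piecewise linear bijections of $[0,1)$, see \cite{CFP}. Let $t\in V$ be a homeomorphism equal to $s\mapsto s/2$ on $[0,\frac12]$, and let $a$ exchange the two halves of $[\frac14,\frac12)$. These elements generate a copy of $H$. Put
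\[
G=V\times V\times V\times\zz^2,\qquad G_0=H\times H\times\langle z\rangle\times\zz^2\subset G,
\]
where $z$ is the element $t$ of the third factor and $\zz^2=\langle x,y\rangle$. Then $\Hom(G,\rr)=\rr^2$. Let $U=\{\xi\mid\xi(x)<0\}$.

Let $\phi_1=\phi(x,y)$ over the first copy of $H$, and $\phi_2=\phi(xz,xy)$ over the second. Let $E$ be the Koszul complex, in degrees $0,\dots,3$, of the commuting endomorphisms
\[
3,\qquad1-\phi_1\otimes1,\qquad1-1\otimes\phi_2
\]
of $\Lambda^4$. The elements $X^{2k}Y$ are $x^{2k}y$ for $\phi_1$ and $x^{2k+1}z^{2k}y$ for $\phi_2$. If $\xi(x)\ne0$, the number $\xi(y)/\xi(x)$ cannot be both an even and an odd integer. So Lemma \ref{l:lamp} applies to $\phi_1$ or to $\phi_2$. Since $3$ is not a zero divisor in $\Lh_\xi$, we conclude that
\begin{equation}\label{f:acyc}
E\otimes\Lh_\xi\ \text{ is acyclic for every }\xi\in U\cup(-U).
\end{equation}

\begin{prop}\label{p:non}
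$H_0(E\otimes\Ld_U)\ne0$.
\end{prop}

\begin{proof}
Otherwise there are matrices $B_i$ over $\Ld_U$ such that
\begin{equation}\label{f:bez}
1=3B_0+(1-\phi_1\otimes1)B_1+(1-1\otimes\phi_2)B_2.
\end{equation}
This identity persists when we discard the terms of the $B_i$ outside $G_0$.

Let $\zeta:G_0\to\zz$ be the exponent of $z$. The maximum of $|\log_2(\text{slope})|$ is subadditive on $V$, and it is at least $|j|$ on $t^j$. So, for any finite alphabet in $G$, the number $|\zeta(g)|$ is at most a constant times the length of a word representing $g$. Define $\xi_0\in U$ by $\xi_0(x)=-1$, $\xi_0(y)=0$. The supports of the $B_i$ are directed, so on them
\[
\zeta(g)\le-A\,\xi_0(g)+A'
\]
for some constants $A,A'$.

Choose an integer $k\ge1$ with $2k>A$. Define $\xi$ by $\xi(x)=-2k$, $\xi(y)=4k^2$, and put $\eta=\xi+\zeta:G_0\to\zz$. On the supports we have $\eta\le(\xi-A\xi_0)+A'$, and $\xi-A\xi_0\in U$. Hence the entries of the $B_i$ lie in the Novikov ring of $(G_0,\eta)$. Note that
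\[
\eta(x^{2k}y)=\eta(x^{2k+1}z^{2k}y)=0.
\]

Let $H$ act on $\ff_3^{\,k}$ by the formulas above, with sites in $\zz/k$ and exactly one $\theta_i$ equal to $0$. Let $\rho$ be the tensor product of these representations of the two factors $H$ of $G_0$. Then $g\mapsto\rho(g)\tau^{-\eta(g)}$ defines a representation of the Novikov ring of $(G_0,\eta)$ over the field $\ff_3((\tau))$. On its own tensor factor, each $\phi_i$ permutes $2k$ basis vectors cyclically, with weights whose product is $1$. So it fixes a non-zero row vector. The tensor product of these two row vectors is annihilated by the right-hand side of \eqref{f:bez}, a contradiction.
\end{proof}

\subsection{The manifold}

Let $K=K_1\times T^2$, where $K_1$ is a $K(V^3,1)$ with finite $2$-skeleton. We attach cells of dimensions $3,4,5,6$ to $K$, so that the relative chain complex is $E$ shifted by $3$. To do so we need the prescribed boundaries to be spherical. At each stage the universal covering is $2$-connected, so its Hurewicz map is onto in degrees $3$ and $4$. In degree $5$ the cokernel embeds in $H_3\otimes\zz/2$, by Whitehead's exact sequence \cite{Wh}. This group is zero, because $H_3=H_0(E)$ is annihilated by $3$.

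In the same way, attach to $K$ a second set of cells, realizing $E$ shifted by $4$. All the attaching maps meet $K$ inside a finite subcomplex $K'=K_1'\times T^2$, where $K_1'$ contains the $2$-skeleton of $K_1$. Let $Y$ be the union of $K'$ and the new cells. Let $M$ be the manifold associated with $Y$ in Appendix 1.

The complex $C_*(\wi K')$ is the mapping cone of multiplication by $1-x$, which is a unit of $\Ld_U$. Hence
\[
H_3(M;\Ld_U)=H_3(Y;\Ld_U)=H_0(E\otimes\Ld_U)\ne0.
\]
If $U\subset L(v)$, then $\Ld_{L(v)}\subset\Ld_U$. So $v$ has a zero, by Theorem \ref{t:main}(1).

On the other hand, let $\Gamma$ be a finite subset of $U$ or of $-U$. The unit $1-x$ is trivial in $\Wh(G;\Gamma)$. The complex $E\otimes\Lh_\Gamma$ is contractible, by \eqref{f:acyc} and Proposition \ref{p:acyc}, and the torsions of its two shifted copies cancel. By (D), $C_*(\wi M)\otimes\Lh_\Gamma$ is simply equivalent to zero. Theorem \ref{t:conv} now gives a gradient $v$ without zeros such that $\conv\Gamma\subset L(v)$. Every compact subset of $U$ lies in such a convex hull. Finally, $H_*(M;\Lh_U)=0$ by Proposition \ref{p:acyc}. \qed

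\end{document}
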